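\documentclass[12pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\E{\mathscr{E}}
\def\F{\mathscr{F}}
\def\G{\mathscr{G}}
\def\sH{\mathscr{H}}
\def\I{\mathscr{I}}
\def\Y{\mathscr{Y}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\sC{\mathsf{C}}
\def\sQ{\mathsf{Q}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\PP}{PP}
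\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Tropical intersection homology of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami described algebraic cycles modulo numerical equivalence by tropical intersection homology, for certain varieties whose numerical Chow ring is generated by divisors. We obtain such a description for every smooth projective variety, by tropicalizing over a discretely valued extension of the base field, and we show that the trivial valuation does not suffice. More generally, we compute the tropical intersection homology of all compact $\Q$-rational tropical varieties regular at infinity, and compare it with cycles on the strata of normal crossing degenerations.
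\end{abstract}

\keywords{tropical intersection homology, numerical equivalence, degenerations, Steenbrink complex}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a smooth proper variety $Y$ over a field $K$, let $A^p(Y):=\CH^p_{\mathrm{Num}}(Y)\otimes\Q$ be the space of cycles of codimension $p$ modulo \emph{numerical equivalence}. It is defined as a quotient by the radical of a pairing, and one would like to exhibit it as the cohomology of a space.

For toric varieties, the \emph{tropical cohomology} of Itenberg--Katzarkov--Mikhalkin--Zharkov (\cite{IKMZ}) does this. Now let $Y\subset T_\Lambda$ be a \emph{tropical compactification} in a smooth toric variety, i.e., $Y$ is proper and meets every orbit $O(\lambda)$ in a non-empty set of codimension $\dim\lambda$. Let $X$ be its tropicalization for the trivial valuation. Amini--Piquerez (\cite{APFY}) showed that the diagonal part of the tropical cohomology of $X$ is the Chow ring of $T_\Lambda$, which need not satisfy Poincar\'e duality. Mikami (\cite{Mik}) introduced \emph{tropical intersection homology} $IH^{p,q}_{\Trop}$ for tropical varieties regular at infinity, and proved Poincar\'e duality for it. He deduced (\cite[Theorem 1.2]{Mik}) an isomorphism
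\begin{equation}\label{eq:main}
IH^{p,q}_{\Trop}(X;\Q)\cong\begin{cases}A^p(Y)&(p=q)\\0&(p\neq q),\end{cases}
\end{equation}
compatible with the pairings, under two assumptions:
\begin{itemize}
\item[(a)] the map $\CH^*(T_\Lambda)\otimes\Q\to A^*(Y)$ is surjective;
\item[(b)] each $Y\cap O(\lambda)$ of positive dimension is irreducible.
\end{itemize}
Assumption (a) forces $A^*(Y)$ to be generated by divisors, and so already excludes the Grassmannian $\Gr(2,4)$. For a general projective $Y$ over an infinite field, \cite[Example 7.4]{Mik} gives \eqref{eq:main} for a blow-up of $Y$, which in general has more cycles than $Y$.

Our main result gives \eqref{eq:main} for $Y$ itself, with no assumption on its cycles.

\begin{thm}[Corollary \ref{cor:constant}]\label{thm:main}
Let $Y$ be a smooth irreducible projective variety over a field $K$. Put $L:=K((t))$ if $K$ is infinite, and $L:=K(s)((t))$ if $K$ is finite. There is a closed immersion $\varphi\colon Y_L\hookrightarrow\P^n_L$ whose tropicalization $X$ for the $t$-adic valuation is regular at infinity and satisfies \eqref{eq:main}. Under this isomorphism the Poincar\'e pairing is the intersection pairing of $Y$.
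\end{thm}

This is the constant case of a theorem on degenerations. Let $\Y$ be a projective simple normal crossing model over a discrete valuation ring, and let $Y_I$ be the intersections of the components of its special fiber. The \emph{numerical Steenbrink complex} is
\[
\ST^{p,q}(\Y):=\bigoplus_{k\geq\max\{0,q-p\}}\ \bigoplus_{\#I=p-q+2k+1}A^{q-k}(Y_I),
\]
with differential given by restriction and Gysin maps. A triangulation $\Delta$ of a tropical variety gives a similar complex $\ST^{p,q}(\Delta)$, built from numerical rings of star fans (Definition \ref{def:ST}).

\begin{thm}[Theorems \ref{thm:comparison} and \ref{thm:degeneration}]\label{thm:general}\leavevmode
\begin{enumerate}
\item Let $X$ be a compact $\Q$-rational tropical variety regular at infinity. For every triangulation $\Delta$ of $X$, we have
\[IH^{p,q}_{\Trop}(X;\Q)\cong H^q(\ST^{p,*}(\Delta)).\]
\item Let $Y$ be a smooth irreducible projective variety over a complete discretely valued field with infinite residue field, and $\Y$ a projective simple normal crossing model of $Y$. There is a closed immersion $\varphi\colon Y\hookrightarrow\P^n$ such that $\Trop(\varphi(Y))$ is regular at infinity and
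\[IH^{p,q}_{\Trop}(\Trop(\varphi(Y));\Q)\cong H^q(\ST^{p,*}(\Y)).\]
\end{enumerate}
\end{thm}

We also determine what happens for the trivial valuation. In particular, a non-trivial valuation is necessary in Theorem \ref{thm:main}.

\begin{thm}[Theorem \ref{thm:trivial}, Corollary \ref{cor:sharp}]\label{thm:introtrivial}
For a smooth irreducible tropical compactification, assumption {\rm(a)} alone implies \eqref{eq:main}. On the other hand, no tropicalization of $\Gr(2,4)$ over a trivially valued field is regular at infinity and satisfies \eqref{eq:main}.
\end{thm}

Tropical analogs of Steenbrink's spectral sequence (\cite{Ste}) were constructed for tropical cohomology in \cite{IKMZ} (the smooth realizable case), by Amini--Piquerez (\cite{APH}, without realizability), and recently by Mikami (\cite{Mik26}, without smoothness). Their comparisons with algebraic geometry (see also \cite{AAPS}) concern maximally degenerate families. For intersection homology, the closest result to Theorem \ref{thm:general} (1) is \cite[Theorem 7.1]{Mik}, the case of a compactified, locally $1$-connected unimodular fan. Kamiya (\cite{Kam}) defined a different tropical intersection homology, which we do not consider.

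\begin{rem}
The immersions above are constructed for the purpose, and nothing is claimed for arbitrary ones. Non-projective varieties are covered only by Theorem \ref{thm:introtrivial}; some of them have no closed immersion into a toric variety (\cite{Wlo}).
\end{rem}

\subsection*{Idea of proof}
A tropical fan has one vertex, and under (b) the ring seen at this vertex is generated by divisors. The tropicalization attached to a model $\Y$ has a vertex for each component of the special fiber. A class on $Y$ can be a polynomial in divisors on every component without being one on $Y$. We arrange this by blowing up $Y\times\Spec K[[t]]$ inside the special fiber, which leaves the generic fiber unchanged. The blow-ups split vector bundles, as in Kleiman's work (\cite{Kle}) and in \cite[Proposition 7.13]{Mik}. They do not change the cohomology of the numerical Steenbrink complex.

To glue the information at the vertices, we represent the tropical intersection complex by an explicit sheaf $\G$ of differential graded algebras. Its stalks imitate Morgan's model of the complement of a normal crossing divisor (\cite{Mor}) and the tropical Deligne resolution (\cite{APD}), with numerical rings in place of cohomology rings. These rings satisfy duality by definition, and this gives the stalk and costalk conditions which characterize the intersection complex. We then compute the cohomology of $\G$ by Steenbrink's resolution, as is done for tropical forms in \cite{Mik26}.

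\subsection*{Contents of the paper}
Section \ref{sec:trop} introduces triangulations and numerical rings. In Section \ref{sec:model} we study $\G$, and in Section \ref{sec:comp} we compare it with the intersection complex. Section \ref{sec:alg} treats degenerations and proves Theorem \ref{thm:main}. Section \ref{sec:trivial} treats the trivial valuation. Section \ref{sec:app} (Appendix) proves the invariance of the Steenbrink complex under blow-ups.

\section{Tropical varieties and numerical rings}\label{sec:trop}

We use the terminology of \cite[Section 2]{Mik}. All varieties have dimension $d\geq1$, the case $d=0$ being trivial. In Sections \ref{sec:trop}--\ref{sec:comp}, $T_\Sigma$ is a smooth toric variety with cocharacter lattice $N$, and $X\subset\Trop(T_\Sigma)$ is a compact tropical variety regular at infinity, with weights $w_P$. We assume that $X$ is \emph{$\Q$-rational}, i.e., its polyhedra are defined by inequalities with rational coefficients and constants.

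\subsection{Triangulations}
Put $\widetilde N:=N\oplus\Z$. Let $\widetilde M$ be its dual, and $h\in\widetilde M$ the last coordinate.

\begin{defn}
A \emph{triangulation} of $X$ is a rational simplicial fan $\Delta$ in $\widetilde N_\R$ whose maximal cones are the closed cones over the maximal polyhedra of a subdivision of $(X\cap N_\R)\times\{1\}$, and whose cones in $\{h=0\}$ belong to $\Sigma$.
\end{defn}

\begin{lem}[{cf.\ \cite[Section 2]{Mik26}}]\label{lem:triang}
The recession cone of each maximal polyhedron $P$ of $X\cap N_\R$ is a union of cones of $\Sigma$. Moreover, $X$ has a triangulation.
\end{lem}
\begin{proof}
By compactness, a half-line in $P$ has its direction in the relative interior of some $\sigma\in\Sigma$. Regularity at its limit point shows that $P$ contains a translate of $\sigma$. This is the first assertion. Intersect the polyhedra with the cones of a complete fan containing $\Sigma$. The recession cone of each piece is a convex union of faces of one cone, all in $\Sigma$, so it is a cone of $\Sigma$. Hence the closed cones over the pieces and their faces form a fan. Take a simplicial refinement without new rays (\cite[Proposition 11.1.7]{CLS}).
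\end{proof}

Fix a triangulation $\Delta$ and a rational generator $e_i$ of each ray $i$, and put $b_i:=h(e_i)\geq0$. A ray is \emph{vertical} if $b_i>0$ and \emph{horizontal} otherwise. We identify cones with their sets of rays, and write $\tau\cup i$ for $\tau\cup\{i\}$. Let $\Delta^+$ be the set of cones containing a vertical ray. For $\tau\in\Delta^+$, put $c(\tau):=d+1-\#\tau$. We call $\tau$ a \emph{facet} if $c(\tau)=0$, and a \emph{wall} if $c(\tau)=1$.

The closure in $X$ of $\tau\cap\{h=1\}$ is the product of a simplex and one copy of $[0,\infty]$ for each horizontal ray of $\tau$. We obtain a polyhedral structure on $X$, regular at infinity, whose cells are the pairs $S=(\tau,\lambda)$ with $\tau\in\Delta^+$ and $\lambda$ a set of horizontal rays of $\tau$. Here $\lambda$ is the set of infinite coordinates, and $\dim S=\#\tau-\#\lambda-1$. The cell $(\tau,\lambda)$ is a face of $(\tau',\lambda')$ if and only if $\tau\subset\tau'$ and $\lambda\supset\lambda'$. We always use this structure. Subdividing does not change $IH^{p,q}_{\Trop}$ (\cite[Proposition 6.15]{Mik}).

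For a facet $P$, let $1_P$ generate the top exterior power of the tangent lattice of $P\cap\{h=1\}$. Define $\mu_P\in\Q_{>0}$ by
\begin{equation}\label{eq:mu}
\mu_P\cdot\iota_h\Big(\bigwedge_{i\in P}e_i\Big)=\pm w_P1_P,
\end{equation}
where $\iota_h$ is the contraction. Let $Q$ be a wall and $P=Q\cup i$ a facet, with primitive normal vector $v_{P,Q}$. Then $\mu_Pe_i\equiv c_Qw_Pv_{P,Q}$ modulo $\Span Q$, with $c_Q>0$ independent of $P$. Hence $\mu$ is balanced:
\begin{equation}\label{eq:balance}
\sum_i\mu_{Q\cup i}\,e_i\in\Span Q .
\end{equation}

\subsection{Numerical rings}
Let $x_i$ be the piecewise linear function on $\Delta$ with $x_i(e_j)=\delta_{ij}$. Put $x_\sigma:=\prod_{i\in\sigma}x_i$, and identify $m\in\widetilde M_\Q$ with $\sum_im(e_i)x_i$. Below, a group indexed by a set of rays which is not a cone is zero.

For $\rho\in\Delta^+$, let $\CH(\rho)$ be the quotient of $\Q[x_i]_i$ by the ideal generated by $\widetilde M$ and the $x_\sigma$ with $\sigma\cup\rho\notin\Delta$. This is the rational Chow ring of the star fan of $\rho$. We use its standard duality with Minkowski weights (\cite{FS}, see also \cite{ADH}). Namely, $\CH^{c(\rho)}(\rho)$ is spanned by the $x_{P\setminus\rho}$ for facets $P\supset\rho$, and a balanced rational weight $\nu$ on these facets defines a linear form $\int_{\rho,\nu}$ on it by $x_{P\setminus\rho}\mapsto\nu_P$. Evaluation on these generators shows
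\begin{equation}\label{eq:int}
\int_{\rho,\nu}x_if=\int_{\rho\cup i,\nu}f\qquad(i\notin\rho).
\end{equation}

Since we make no connectedness assumption, we need a larger ring. For $\tau\in\Delta^+$, let $\PP(\tau)$ be the graded ring of families $(f_P)$, indexed by the facets $P\supset\tau$, such that $f_P\in\Q[x_i]_{i\in P}$, and $f_P=f_{P'}$ on $P\cap P'$ whenever this is a wall. Comparing coefficients, we find
\[
\PP(\tau)=\bigoplus_a\PP^0(\tau\cup\supp a)\cdot x^a ,
\]
where $a$ runs over exponent vectors. For $g\in\PP^0(\rho)$ the weight $g\mu$ is balanced. Define $\deg_\tau\colon\PP(\tau)\to\Q$ to be zero outside degree $c(\tau)$, and in that degree by
\[
\deg_\tau(gx^a):=\int_{\rho,\,g\mu}x^a/x_{\rho\setminus\tau}\qquad(\rho=\tau\cup\supp a).
\]
By \eqref{eq:int}, for $|a|=c(\tau)-1$ and every $i$ we have $\deg_\tau(x_i\,gx^a)=\int_{\rho,g\mu}x_ix^a/x_{\rho\setminus\tau}$. Hence $\deg_\tau$ vanishes on $\widetilde M\cdot\PP(\tau)$.

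For $i\notin\tau$ there is a restriction map $\PP(\tau)\to\PP(\tau\cup i)$. There is also a \emph{Gysin map} $x_i\colon\PP(\tau\cup i)\to\PP(\tau)$, which multiplies by $x_i$ and extends by zero. By definition,
\begin{equation}\label{eq:adjoint}
\deg_\tau(x_if)=\deg_{\tau\cup i}(f).
\end{equation}

\begin{defn}
The \emph{numerical ring} $A(\tau)$ is the quotient of $\PP(\tau)$ by the radical of the pairing $(f,f')\mapsto\deg_\tau(ff')$.
\end{defn}

Thus $A^j(\tau)$ and $A^{c(\tau)-j}(\tau)$ are dual finite-dimensional spaces. By \eqref{eq:adjoint}, restriction and Gysin maps descend to mutually adjoint maps of numerical rings. We have $A^0(\tau)=\PP^0(\tau)$, because $\deg_\tau(gx_{P\setminus\tau})=g_P\mu_P$. Let $\cK_j(\tau)$ be the complex of alternating restriction maps
\[
A^j(\tau)\to\bigoplus_{\#(\tau'\setminus\tau)=1}A^j(\tau')\to\bigoplus_{\#(\tau'\setminus\tau)=2}A^j(\tau')\to\cdots\qquad(\tau'\supset\tau),
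\]
with first term in degree $j$.

\begin{lem}\label{lem:K}
Assume $c:=c(\tau)\geq2$ and $0\leq j\leq c$. Then $H^q(\cK_j(\tau))=0$ for $q\leq\max\{1,\min\{j,c-1\}\}$.
\end{lem}
\begin{proof}
We must show that $H^j(\cK_j(\tau))=0$ for $j<c$, and that $H^1(\cK_0(\tau))=0$.

The first assertion is dual to the statement that $A^{c-j}(\tau)$ is spanned by Gysin images. An element $gx^a$ is such an image if $\supp a\not\subset\tau$. Otherwise take $i\in\supp a$ and $m\in\widetilde M_\Q$ equal to $x_i$ on $\tau$, and replace one factor $x_i$ by $x_i-m$.

For the second, let $(g_i)_i$ be a cocycle, with $g_i\in\PP^0(\tau\cup i)$. For a facet $P\supset\tau$, the number $g_P:=(g_i)_P$ does not depend on $i\in P\setminus\tau$. Every wall containing $\tau$ has a ray outside $\tau$, so $g\in\PP^0(\tau)$. Its coboundary is $(g_i)_i$.
\end{proof}

\subsection{The Steenbrink complex}
Let $\theta_i$ be anticommuting variables indexed by the rays. Let $\theta_\sigma$ be their product over $\sigma$ in a fixed order, and let $\partial_i:=\partial/\partial\theta_i$ be the odd derivation. For $a\geq1$, put $\sC_a:=\bigoplus_{\#I=a}A(I)\theta_I$, where $I$ runs over sets of vertical rays. Define $\gamma\colon\sC_{a+1}\to\sC_a$ and $\vartheta\colon\sC_a\to\sC_{a+1}$ by
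\[
\gamma(\alpha\theta_I):=\sum_{v\in I}(x_v\alpha)\,\partial_v\theta_I,\qquad
\vartheta(\alpha\theta_I):=\sum_{v\notin I}b_v\,\alpha|_{I\cup v}\,\theta_v\theta_I .
\]
We have $\gamma^2=\vartheta^2=0$. On $\sC_a$ with $a\geq2$, the map $\gamma\vartheta+\vartheta\gamma$ is multiplication by $\sum_vb_vx_v$, which is zero.

\begin{defn}\label{def:ST}
The \emph{numerical Steenbrink complex} is $\ST(\Delta):=\bigoplus_{0\leq k<a}\sC_au^k$, with differential $\gamma+u\vartheta$. Here $u$ is a formal variable, and terms with $k\geq a$ are set to zero. The summand $A^j(I)\theta_Iu^k$ has bidegree $(p,q)=(j+\#I-k-1,\ j+k)$.
\end{defn}

A \emph{compatible family} of degree $p$ is a family $\alpha=(\alpha_I)_I$ of elements $\alpha_I\in A^p(I)$, compatible with restrictions. It defines a cocycle $[\alpha]:=\sum_vb_v\alpha_v\theta_v\in\ST^{p,p}(\Delta)$.

\section{An explicit complex of sheaves}\label{sec:model}

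\subsection{Definition}
For $\tau\in\Delta^+$, put
\[
\widetilde G(\tau):=\bigoplus_\sigma A(\tau\cup\sigma)\,\theta_\sigma ,
\]
where $\sigma$ runs over all sets of rays, including the empty set. We give $A^q(\tau\cup\sigma)\theta_\sigma$ the bidegree $(q+\#\sigma,q)$.

This is a differential graded algebra with differential $\gamma=\sum_ix_i\partial_i$ of bidegree $(0,1)$. Indeed, $\bigoplus_\sigma\PP(\tau\cup\sigma)\theta_\sigma$ is a differential subalgebra of the product, over the facets $P\supset\tau$, of the Koszul complexes $\Q[x_i]_{i\in P}\otimes\bigwedge(\theta_i)_{i\in P}$, and the radicals form a differential ideal. In $\gamma$, the symbol $x_i$ is a multiplication for $i\in\tau$ and a Gysin map for $i\notin\tau$.

For $m\in\widetilde M_\Q$, put $dm:=\sum_im(e_i)\theta_i$. It is closed, since $m=0$ in $A(\tau)$. Put $\vartheta:=dh$. For $\xi=\sum_{i\in\tau}a_ie_i$ with $a_i\in\Q$, the operator $\iota_\xi:=\sum a_i\partial_i$ acts on $\widetilde G(\tau)$. It anticommutes with $\gamma$, and
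\begin{equation}\label{eq:clifford}
\iota_\xi(dm\cdot f)+dm\cdot\iota_\xi f=m(\xi)f .
\end{equation}

A sheaf on $X$ which is constant on open cells is the same as a family of vector spaces $\E(S)$ with compatible maps $\E(S)\to\E(S')$ for $S\subset S'$.

\begin{defn}
Let $\widetilde\G(\tau,\lambda)\subset\widetilde G(\tau)$ be the sum of the terms with $\sigma\cap\lambda=\emptyset$. With the restriction maps, these form a sheaf $\widetilde\G$ of differential graded algebras. We put $\G:=\widetilde\G/\vartheta\widetilde\G$, and write $\G^p$ for the complex $\G^{p,*}$.
\end{defn}

A compatible family $\alpha$ of degree $p$ extends by restriction to all $\tau\in\Delta^+$, and is thus a closed global section of $\G^{p,p}$.

\subsection{Global computation}

\begin{prop}\label{prop:global}
There is an isomorphism $H^q(X,\G^p)\cong H^q(\ST^{p,*}(\Delta))$ which sends the class of a compatible family $\alpha$ to that of $[\alpha]$.
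\end{prop}
\begin{proof}
Let $\mathscr W_k\subset\widetilde\G$ be the subcomplex of terms for which $\sigma$ has at most $k$ vertical rays. Multiplication by $\vartheta$ raises the number of vertical rays by one. It is exact on $\widetilde\G(\tau,\lambda)$, with contracting homotopy $b_v^{-1}\partial_v$ for any vertical $v\in\tau$. Hence it gives an exact sequence
\[
0\to\G\to\widetilde\G/\mathscr W_0\to\widetilde\G/\mathscr W_1\to\cdots .
\]
So $f\mapsto f\vartheta$ is a quasi-isomorphism from $\G$ to $\mathscr S:=\bigoplus_{k\geq0}(\widetilde\G/\mathscr W_k)u^k$, with differential $\gamma+u\vartheta$.

Let $\mathscr A_\sigma$ be the sheaf whose value at $(\tau,\lambda)$ is $A(\tau\cup\sigma)$ if $\sigma\cap\lambda=\emptyset$, and $0$ otherwise. Then $\mathscr S$ is the sum of the $\mathscr A_\sigma\theta_\sigma u^k$, where $\sigma$ has more than $k$ vertical rays. We compute $R\Gamma(X,\mathscr A_\sigma)$ by cellular cochains.

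Suppose that $\sigma$ contains a horizontal ray $i$. Only cells with $i\notin\lambda$ contribute. They come in pairs $(\tau,\lambda)$, $(\tau\cup i,\lambda)$ with the same coefficients, so the complex is the cone of an isomorphism and is acyclic.

Suppose that all rays of $\sigma$ are vertical. Filter the complex by $\#\tau$. For fixed $\tau$ the coefficients do not depend on $\lambda$, so the sum over $\lambda$ is acyclic if $\tau$ has a horizontal ray. There remains the complex $\bigoplus_IA(I\cup\sigma)$ over non-empty sets $I$ of vertical rays. Augment it by the term $A(\sigma)$ for $I=\emptyset$. Pairing $I$ with $I\cup v$, for a fixed $v\in\sigma$, shows that the augmented complex is acyclic. Thus $R\Gamma(X,\mathscr A_\sigma)=A(\sigma)$.

Therefore the terms of $\mathscr S$ are acyclic sheaves, and $\Gamma(X,\mathscr S)=\ST(\Delta)$. Finally, $\alpha\vartheta=[\alpha]$.
\end{proof}

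\subsection{Local computations}
Fix a cell $S=(\tau,\lambda)$. Put $r:=\#\lambda$, $s:=\dim S$ and $c:=c(\tau)$, so that $r+s+c=d$. Put
\[
V_S:=\Span_\Q\lambda\ \subset\ U_S:=\Span_\Q\tau\cap\Ker h .
\]
In \cite{Mik} these spaces are $\Tan_\Q\sigma_S$ and $\mathrm{pr}_{\sigma_S}^{-1}(\Tan_\Q S)$. Choose a basis $\xi_1,\dots,\xi_{r+s}$ of $U_S$ which starts with the $e_i$ for $i\in\lambda$, and identify $\lambda$ with $\{1,\dots,r\}$. Add a vector $\xi_0\in\Span_\Q\tau$ with $h(\xi_0)=1$. Choose $m_0=h,m_1,\dots,m_{r+s}\in\widetilde M_\Q$ with $m_a(\xi_{a'})=\delta_{aa'}$.

For $\tau'\supset\tau$, let $\cB(\tau')\subset\widetilde G(\tau')$ be the common kernel of the $\iota_{\xi_a}$. It is the differential subalgebra of terms with $\sigma\cap\tau=\emptyset$. Its part $\cB^j(\tau')$ of first degree $j$ vanishes unless $0\leq j\leq c$. By \eqref{eq:clifford},
\[
\widetilde G(\tau')=\textstyle\bigwedge(dm_0,\dots,dm_{r+s})\otimes\cB(\tau').
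\]
Hence on the open star of $S$ we have a decomposition into subcomplexes
\begin{equation}\label{eq:decomp}
\G^p=\bigoplus_{\#J+j=p}\E_{J,j},\qquad
\E_{J,j}(\tau',\lambda'):=\begin{cases}dm_J\cdot\cB^j(\tau')&(J\cap\lambda'=\emptyset)\\0&(\text{otherwise}),\end{cases}
\end{equation}
where $J\subset\{1,\dots,r+s\}$, $0\le j\le c$, and $dm_J=\prod_{a\in J}dm_a$. Put $l:=\#(J\cap\lambda)$, and let $i_S$ be the inclusion of the open cell $S$.

\begin{lem}\label{lem:local}
The stalk of $\sH^q(i_S^*\E_{J,j})$ is dual to $H^{c-q}(\cK_{c-j}(\tau))$ if $l=0$, and is zero otherwise. The stalk of $\sH^q(i_S^!\E_{J,j})$ is $H^{q-r}(\cK_j(\tau))$ if $l=r$, and is zero otherwise.
\end{lem}
\begin{proof}
In degree $q$, the complex $\cB^j(\tau)$ is the sum of the $A^q(\tau')$ with $\#(\tau'\setminus\tau)=j-q$, and its differential consists of Gysin maps. The dual of $A^q(\tau')$ is $A^{c-j}(\tau')$. This gives the first assertion.

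The stalk of $i_S^!\E_{J,j}$ is the compactly supported cohomology of the open star, shifted by $s$. It is computed by the total complex of $\bigoplus_{S'\supset S}\E_{J,j}(S')[s-\dim S']$. For fixed $\tau'$, the sum over $\lambda'\subset\lambda\setminus J$ is acyclic unless $l=r$. If $l=r$, then only $\lambda'=\emptyset$ occurs, and we get
\[
\bigoplus_{\tau'\supset\tau}\ \bigoplus_{\sigma\cap\tau=\emptyset}A^{j-\#\sigma}(\tau'\cup\sigma)\theta_\sigma\,[-r-\#(\tau'\setminus\tau)].
\]
Filter it by $\#\sigma$. If $i\in\sigma$, the terms for $\tau'\not\ni i$ and $\tau'\cup i$ cancel. The terms with $\sigma=\emptyset$ form $\cK_j(\tau)[-r]$.
\end{proof}

As in \cite{Mik}, we call $S$ \emph{singular} if $r\geq1$ or $c\geq2$. The union of the other open cells is denoted by $X_{\mathrm{sm}}$.

\begin{cor}\label{cor:local}
Let $S$ be singular. Put $\nu:=\max\{0,\min\{j-1,c-2\}\}$ if $r=0$, and $\nu:=j+r-l-1$ if $r\geq1$. Then
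\[
\sH^q(i_S^*\E_{J,j})=0\quad(q>\nu),\qquad\sH^q(i_S^!\E_{J,j})=0\quad(q\leq\nu+1).
\]
\end{cor}
\begin{proof}
For $r=0$, apply Lemmas \ref{lem:K} and \ref{lem:local}, noting that the values of $\nu$ for $j$ and $c-j$ add up to $c-2$. Let $r\geq1$. The first sheaf can be non-zero only if $l=0$ and $q\leq j$, and then $q\leq\nu$. The second can be non-zero only if $l=r$ and $q\geq j+r$, and then $q\geq\nu+2$.
\end{proof}

\section{Comparison with the tropical intersection complex}\label{sec:comp}

\begin{thm}\label{thm:comparison}
There is a quasi-isomorphism $IC^{p,*}_{\Trop}\cong\G^p[2d-p]$. It gives isomorphisms
\[
IH^{p,q}_{\Trop}(X;\Q)\cong H^q(\ST^{p,*}(\Delta)).
\]
For compatible families $\alpha$ and $\beta$ of degrees $p$ and $d-p$, the Poincar\'e pairing of $[\alpha]$ and $[\beta]$ is $\sum_vb_v\deg_v(\alpha_v\beta_v)$.
\end{thm}

\subsection{The sheaf-theoretic characterization}
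We state the results of \cite{Mik} that we use, after shifting degrees. Fix open neighborhoods $W_S$ of the open cells as in \cite[Subsection 3.1]{Mik}. Each $W_S$ lies in the open star of $S$, and $W_S\cap W_{S'}=\emptyset$ unless $S$ and $S'$ are comparable. The numbers $r$ and $s$ always refer to the cell $S$.

By a \emph{filtered complex} we mean a bounded complex $\E$ of constructible sheaves with, for each cell $S$, a filtration by constructible subcomplexes
\[
\E|_{W_S}=\Fil_S^0\supset\Fil_S^1\supset\dots\supset\Fil_S^{2r+s+1}=0 .
\]
Extend $\Fil_S^k$ to $X$ by zero for $k>0$, and by $\E$ for $k\leq0$. The complexes $\bigcap_S\Fil_S^{-a_S}$ then form an object of the derived category $D_{LG}(X)$ of locally graded sheaves (\cite[Section 4]{Mik}). A filtered map which is a quasi-isomorphism on all of them is an isomorphism in $D_{LG}(X)$.

The sheaf $\F^{p,w}$ on $X_{\mathrm{sm}}$ is defined in \cite[Definitions 5.1 and 5.2]{Mik}. On a facet, it consists of the constant rational $p$-forms. On a wall $Q$, it consists of the families $(f_P)_{P\supset Q}$ which agree on $Q$ and satisfy $\sum_Pw_Pf_P(v_{P,Q}\wedge-)=0$ on $\bigwedge^{p-1}U_Q$. Here the normal vectors are lifted so that $\sum_Pw_Pv_{P,Q}=0$.

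Its filtrations are checked on facets (\cite[Subsection 5.1]{Mik}). For $P\supset S$, take a basis of $U_P$ adapted to $V_S\subset U_S$. Give weight $2$ to the basis vectors in $V_S$, weight $1$ to the others in $U_S$, and weight $0$ to the rest. A section $f$ lies in $\Fil^k_S$ if, for each $P$, the contraction of $1_P$ with $f_P$ is a combination of monomials of weight at least $k$.

Let $S$ be singular. Put $\epsilon:=\min\{r,1\}$ and
\[
\nu_S(k):=\max\{-\epsilon,\ \min\{p+k-r-s-1,\ d-s-2+\epsilon\}\}.
\]
For a flag $S_1\subsetneq\dots\subsetneq S_n=S$ and integers $k_1,\dots,k_{n-1}$, put $\E_k:=\Fil_S^k\cap\bigcap_{a<n}\Fil_{S_a}^{k_a}$ on $\bigcap_aW_{S_a}$. Consider the following conditions, for all such data and all $k$.
\begin{itemize}
\item[(A1)] We have $\sH^q(i_S^*\E_k)=0$ for $q>d-s-2+\epsilon$. For $\nu_S(k)<q\leq d-s-2+\epsilon$, the map $\sH^q(i_S^*\E_{q-p+r+s+1})\to\sH^q(i_S^*\E_k)$ is an isomorphism.
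\item[(A2)] We have $\sH^q(i_S^!\E_k)=0$ for $q\leq\nu_S(k)+1$.
\end{itemize}
We use three facts.
\begin{itemize}
\item[(M1)] Conditions (A1) and (A2) imply Axiom $A_{d-p}$ at $S$ for $\E[2d-p]$ (\cite[Definitions 5.16, 5.19 and Lemma 5.21]{Mik}).
\item[(M2)] Restriction to $X_{\mathrm{sm}}$ is fully faithful on the objects satisfying this axiom at all singular cells. The filtered intersection complex is the object $\I^p[2d-p]$ of this kind with $\I^p|_{X_{\mathrm{sm}}}=\F^{p,w}$, and $IH^{p,q}_{\Trop}(X;\Q)=H^q(X,\I^p)$ (\cite[Proposition 5.17, Definition 5.18]{Mik}).
\item[(M3)] Let $\omega_X$ be the dualizing complex, and $\mathbb D$ the functor $D(-)[-d]_{\deg}[\mathrm{gr}(X)]_{\mathrm{gr}}$ of \cite{Mik}. A pairing $\E\otimes\E'\to\omega_X[-d]$ which kills $\Fil_S^k\otimes\Fil_S^{k'}$ whenever $k+k'>2r+s$ induces a morphism $\E\to\mathbb D\E'$, lifting the usual adjoint (\cite[Lemmas 4.46 and 8.17]{Mik}). The Poincar\'e pairing comes from an isomorphism $\I^p\cong\mathbb D\I^{d-p}$. On an open facet $P$ it is given, up to a universal sign, by $(f,f')\mapsto w_P\langle f\wedge f',1_P\rangle[P]$, where $1_P$ orients $P$ (\cite[Proposition 5.15, Theorem 5.26]{Mik}).
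\end{itemize}

\subsection{Proof of Theorem \ref{thm:comparison}}

\emph{Filtrations.} Define the \emph{level} of the summand $\E_{J,j}$ in \eqref{eq:decomp} as $2r+s-\#J-l$. This is the total weight of the vectors $\xi_a$ with $1\le a\le r+s$ and $a\notin J$. Let $\Fil_S^k\G$ be the sum of the summands of level at least $k$. It is the common kernel of all products of $n_1$ contractions by vectors of $V_S$ and $n_2$ contractions by vectors of $U_S$ with $2n_1+n_2>2r+s-k$. Hence it does not depend on the choices.

For a flag $S_1\subsetneq\dots\subsetneq S_n=S$ we have
\[
V_{S_n}\subset\dots\subset V_{S_1}\subset U_{S_1}\subset\dots\subset U_{S_n}.
\]
Choose the basis $(\xi_a)$ adapted to this chain. Then on $\bigcap_aW_{S_a}$, each $\Fil^k_{S_a}\G^p$ is the sum of some of the summands in \eqref{eq:decomp}.

\emph{The axioms.} Let $S$ be singular, and let $\E_{J,j}\subset\G^p$ have level $k_0$. Then
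\[p+k_0-r-s-1=j+r-l-1.\]
Since $d-s=c+r$ and $0\leq j\leq c$, the number $\nu_S(k_0)$ equals the $\nu$ of Corollary \ref{cor:local}. The function $\nu_S$ is non-decreasing, so (A2) follows. It is at most $d-s-2+\epsilon$, which gives the first part of (A1). For the second part, let $q>-\epsilon$. A summand of level $k_0<q-p+r+s+1$ has $\nu_S(k_0)<q$, so it does not contribute to $\sH^q(i_S^*\E_k)$.

\emph{The smooth part.} For a facet $P$, the algebra $\G(P)=\bigwedge(\theta_i)_{i\in P}/(\vartheta)$ is the algebra of constant forms on $P\cap\{h=1\}$, with $\theta_i=dx_i$. By the definition of the level, its filtrations are those of $\F^{*,w}$.

For a wall $Q$ we have $\cB^0(Q)=\Q$, and $\cB^1(Q)$ is the surjection
\[
\bigoplus_i\Q\theta_i\to A^1(Q)=\Q,\qquad\theta_i\mapsto\mu_{Q\cup i},
\]
where $Q\cup i$ runs over facets. Hence $\G^p(Q)$ has cohomology only in degree $0$. This cohomology is spanned by the forms $dm_J$ and $dm_J\sum_ia_i\theta_i$ with $\sum_i\mu_{Q\cup i}a_i=0$, and it injects into $\bigoplus_P\G^p(P)$. As $\mu_Pe_i\equiv c_Qw_Pv_{P,Q}$, its image is exactly $\F^{p,w}(Q)$. So $\F^{p,w}\to\G^p|_{X_{\mathrm{sm}}}$ is a quasi-isomorphism. It remains so on all intersections of filtration steps, since these are locally sums of summands \eqref{eq:decomp}, and membership in them is checked on facets.

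By (M1) and (M2), $\G^p\cong\I^p$ in $D_{LG}(X)$. With Proposition \ref{prop:global}, this proves the first two assertions.

\emph{The pairing.} For degree reasons, $\widetilde\G^{d+1}$ vanishes at infinity, and
\[
\widetilde\G^{d+1}(\tau,\emptyset)=\bigoplus_{\sigma\supset\tau}A^{c(\sigma)}(\sigma)\theta_\sigma .
\]
Represent $\omega_X$ by the complex of sheaves of cellular chains. Let $[\sigma]$ be the cell $(\sigma,\emptyset)$, oriented by the order of its rays. By \eqref{eq:adjoint}, the map $\alpha\theta_\sigma\mapsto\deg_\sigma(\alpha)[\sigma]$ takes $\gamma$ to the cellular boundary. Composing with $f\mapsto f\vartheta$, we obtain a trace map $\G^d\to\omega_X[-d]$, and hence a pairing
\[
\G^p\otimes\G^{d-p}\to\omega_X[-d].
\]
In $\G^d$, only the summand with $J=\{1,\dots,r+s\}$ occurs. So two summands pair non-trivially only if their sets $J$ are complementary, and then their levels add up to $2r+s$. By (M3) we get a morphism $\I^p\to\mathbb D\I^{d-p}$.

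By \eqref{eq:mu}, on open facets it agrees with the duality isomorphism of (M3) up to a universal sign. An endomorphism of $\I^p$ is determined by its restriction to $X_{\mathrm{sm}}$ by (M2), and hence by its effect on $\F^{p,w}$ over the open facets. So the two morphisms agree on $X$ up to this sign. The trace of $\alpha\beta$ is the $0$-chain $\sum_vb_v\deg_v(\alpha_v\beta_v)[v]$. This proves the last assertion up to a sign $\varepsilon(d,p)$ independent of $X$.

To remove the sign, consider $X=\Trop(\P^d)$. By \cite[Theorem 7.1]{Mik}, the lines $IH^{p,p}_{\Trop}(X;\Q)$ have generators $\eta_p$ with $\langle\eta_p,\eta_{d-p}\rangle=1$. Our isomorphism sends the $p$-th power of the hyperplane class to $c_p\eta_p$ with $c_p\in\Q^\times$, so $\varepsilon(d,p)=c_pc_{d-p}$. We multiply the isomorphism $\G^p\cong\I^p$ by the sign of $c_p$, for every $X$ of dimension $d$.\qed

\section{Algebraicity}\label{sec:alg}

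Let $L$ be a complete discretely valued field with valuation ring $L^\circ$, uniformizer $t$ of valuation $1$, and infinite residue field $\kappa$. Let $Y$ be a smooth irreducible projective $L$-variety of dimension $d$.

A \emph{model} will mean a projective simple normal crossing model. This is a regular, flat, projective $L^\circ$-scheme $\Y$ with generic fiber $Y$ and special fiber $\sum_vb_vY_v$, such that each non-empty $Y_I:=\bigcap_{v\in I}Y_v$ is smooth over $\kappa$ of pure dimension $d+1-\#I$. The multiplicities $b_v$ are arbitrary. We define $\sC_a$, $\gamma$, $\vartheta$ and $\ST(\Y)$ by the formulas of Section \ref{sec:trop}, with $A(Y_I)$ in place of $A(I)$ and push-forwards as Gysin maps.

\begin{thm}\label{thm:degeneration}
For every model $\Y$ there is a closed immersion $\varphi\colon Y\hookrightarrow\P^n_L$ such that $X:=\Trop(\varphi(Y))$ is regular at infinity and $IH^{p,q}_{\Trop}(X;\Q)\cong H^q(\ST^{p,*}(\Y))$ for all $p,q$.
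\end{thm}
\begin{proof}
Replace $\Y$ by the blow-up given in Proposition \ref{prop:good} below. By Proposition \ref{prop:invariance}, this does not change the cohomology of $\ST(\Y)$. Proposition \ref{prop:embedding} gives $\varphi$ and a triangulation $\Delta$ of $X$ with $\ST(\Delta)\cong\ST(\Y)$. Now apply Theorem \ref{thm:comparison}.
\end{proof}

\begin{cor}\label{cor:constant}
Theorem \ref{thm:main} holds.
\end{cor}
\begin{proof}
Here $Y$ is defined over $K$, and $\kappa$ is $K$ or $K(s)$. The map $\CH^*(Y)\to\CH^*(Y_\kappa)$ is surjective, by homotopy invariance and localization, and preserves degrees. Hence $A(Y)=A(Y_\kappa)$. The Steenbrink complex of the model $Y\times_K\Spec\kappa[[t]]$ consists of $A^p(Y_\kappa)$ in bidegree $(p,p)$. So Theorem \ref{thm:degeneration} gives \eqref{eq:main}.

Let $Y_I$ be the strata of the blown-up model. By formula \eqref{eq:pullback} below, $\alpha\in A^p(Y)$ corresponds to the class of the compatible family of its pull-backs to the $Y_I$. By Theorem \ref{thm:comparison}, the pairing of $\alpha$ and $\beta$ is $\sum_vb_v\deg((\alpha\beta)|_{Y_v})$. Only the strict transform of $Y_\kappa$ dominates $Y_\kappa$, and it has multiplicity one. Hence the sum is $\deg(\alpha\beta)$.
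\end{proof}

\begin{example}
Consider a projective strictly semistable family with connected fibers over a complex disk. Suppose that the rational cohomology of each $Y_I$ is spanned by algebraic cycles. Then $\ST^{p,*}(\Y)$ is the row of weight $2p$ in Steenbrink's spectral sequence, which degenerates at $E_2$ (\cite{Ste}). So for a suitable projective embedding over $\C((t))$, the space $IH^{p,q}_{\Trop}(X;\Q)$ is isomorphic to the graded piece $\Gr^W_{2p}H^{p+q}$ of the limit mixed Hodge structure. This is an analog of the main theorem of \cite{IKMZ} which does not assume that a smooth tropicalization exists.
\end{example}

\subsection{Good models}

\begin{defn}
An \emph{arrangement} on a model $\Y$ is a finite family of closed subschemes, each contained in some $Y_v$ and including all the $Y_v$, with the following properties. All intersections of members are smooth over $\kappa$. At each closed point of $\Y$ there is a regular system of parameters such that each member through the point is defined by some of the parameters.

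The non-empty intersections of members are the \emph{strata}; they may be disconnected. An \emph{admissible blow-up} is the blow-up of a connected stratum $Z$ of an arrangement, of codimension at least $2$ in $\Y$.
\end{defn}

The usual charts of a blow-up show the following. An admissible blow-up is a model, and the strict transforms of the members, together with the exceptional divisor $E$, form an arrangement on it. Taking strict transforms commutes with intersections of members. So the new strata are $E$ and the non-empty schemes among $\widetilde W=\mathrm{Bl}_{W\cap Z}W$ and $E\cap\widetilde W=\P(N_{W\cap Z/W})$, for the old strata $W$.

Fix an ample line bundle $H$ on $\Y$. On any iterated admissible blow-up, let $\Gamma$ be the group of line bundles generated by the pull-back of $H$ and the components of the special fiber. It contains an ample bundle in which $H$ has positive coefficient. For a stratum $W$, let $\Gamma(W)\subset A(W)$ be the $\Q$-subalgebra generated by $\Gamma$. We call $W$ \emph{good} if $\Gamma(W)=A(W)$, and \emph{bad} otherwise. Good strata are connected.

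\begin{prop}\label{prop:good}
After finitely many admissible blow-ups, every non-empty $Y_I$ is good.
\end{prop}

The induction follows \cite[Proposition 7.13]{Mik}, where one subvariety is treated. Here all the strata created on the way must be controlled as well.

\begin{proof}
Start with the arrangement $(Y_v)_v$. We allow two moves.
\begin{itemize}
\item[(i)] Add a closed subscheme $Z$ of a stratum $V$. We require that $Z$ be a connected component of $V$, or the zero scheme of a section of a vector bundle on $V$ which vanishes transversally on every stratum contained in $V$.
\item[(ii)] Make an admissible blow-up $\pi$ with center $Z$, provided that all strata contained in $Z$ are good.
\end{itemize}
Move (i) gives an arrangement, because at a point of $Z$ the equations of $Z$ in $V$ are part of a regular system of parameters on the smallest stratum through the point. All new strata lie in $Z$. After move (ii), the strata $E$ and $E\cap\widetilde W$ are good by the projective bundle formula. The blow-up formula (\cite[Section 6.7]{Ful}) then gives
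\begin{equation}\label{eq:safe}
A(\widetilde W)=\pi^*A(W)+\Gamma(\widetilde W).
\end{equation}
In particular, good strata stay good or disappear.

We claim that every stratum $V$ can be \emph{repaired}. By this we mean that there is a sequence of moves, with centers in the successive strict transforms of $V$, after which
\begin{itemize}
\item the strict transform of $V$ is good or empty, and
\item every bad stratum is the strict transform of an initially bad stratum.
\end{itemize}
Repairing a bad stratum lowers the number of bad strata, so the claim implies the proposition. We prove it by induction on $r=\dim V$.

\emph{Step 1.} Let $Z$ be a stratum of codimension at least $2$, such that either $\dim Z<r$, or $\dim Z=r$ and $Z$ is good. The bad strata in $Z$, and in its successive strict transforms, have dimension less than $r$. Repair them until none is left, and then blow up the strict transform of $Z$ if it is non-empty. We say that $Z$ has been \emph{removed}. All strata in $Z$ have disappeared, and no new bad stratum remains.

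Each center was a smooth subscheme of the current strict transform $Z'$ of $Z$. Under such a blow-up, the ideal of $Z'$ pulls back to the ideal of its strict transform times $\cO(-E)$. Hence in the end the ideal of $Z$ pulls back to $\cO(-F)$, for a divisor $F$ supported in the special fiber.

\emph{Step 2.} Let $V$ be connected. If $r=0$ it is good, so let $r\geq1$. Let $\mathcal V$ be a non-zero vector bundle on $V$. For a suitable $H'\in\Gamma$, the bundle $\mathcal V\otimes H'$ is the product of a globally generated bundle and a very ample line bundle. Its global sections then generate the $1$-jets on every stratum $W\subset V$. Vanishing non-transversally at a given point of $W$ is thus a condition of codimension greater than $\dim W$. As $\kappa$ is infinite, some section vanishes transversally on all these strata (cf.\ \cite{Kle}).

Add its zero scheme, if non-empty, and remove it by Step 1. On the strict transform $V'$ of $V$, the section vanishes exactly along the Cartier divisor $F|_{V'}$. Hence the pull-back of $\mathcal V$ has a line subbundle coming from $\Gamma$, with locally free quotient. Repeat this with the quotient. In the end the Chern character of $\mathcal V$ pulls back into $\Gamma(V')$.

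The space $A(V)$ is finite-dimensional, so it is spanned by the Chern characters of finitely many vector bundles. Treat these one after another. By \eqref{eq:safe}, the strict transform of $V$ is then good. All the strata added by (i) have disappeared, so $V$ is repaired.

\emph{Step 3.} Let $V$ be disconnected. Then it has codimension at least $2$ in $\Y$. Add one of its components, repair it by Step 2 or by induction, and remove what remains of it by Step 1. Repeat until the strict transform of $V$ is connected, and then repair it in the same way.
\end{proof}

\subsection{Tropicalizations of good models}

\begin{prop}\label{prop:embedding}
Assume that every non-empty $Y_I$ is good. There are a closed immersion $\varphi\colon Y\hookrightarrow\P^n_L$, with $X=\Trop(\varphi(Y))$ regular at infinity, and a triangulation $\Delta$ of $X$ with the following properties. The vertical rays correspond to the components $Y_v$, and $h(e_v)=b_v$. There are ring isomorphisms $A(I)\cong A(Y_I)$ compatible with degrees, restrictions and Gysin maps.
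\end{prop}
\begin{proof}
\emph{The immersion.} Choose $\mathcal M_0\in\Gamma$, in which $H$ has positive coefficient, such that $\mathcal M_0$ and all $\mathcal M_v:=\mathcal M_0(-Y_v)$ are very ample. Let $\beta$ run over $0$ and the indices $v$. Choose generators $s_j$ ($j\in J_\beta$) of $H^0(\Y,\mathcal M_\beta)$, with disjoint index sets of size at least $d+1$. Put $D_j:=\operatorname{div}(s_j)$ and $D_v:=Y_v$. We require that for non-empty $Y_I$ and $J\subset\bigsqcup_\beta J_\beta$,
\[
\dim\Big(Y_I\cap\bigcap_{j\in J}D_j\Big)=d+1-\#I-\#J,
\]
the intersection being empty exactly when this number is negative. This is possible because $\kappa$ is infinite: choose each section in turn not to vanish at the generic points of the intersections already formed. Non-emptiness follows from ampleness.

On $Y$, all the $s_j$ are sections of $\mathcal M_0$. They define a closed immersion $\varphi$ into the projective space with coordinates indexed by $\bigsqcup_\beta J_\beta$. Let $\epsilon_j\in N$ be the ray generators of its fan, and put
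\[
e_j:=(\epsilon_j,0),\qquad e_v:=\Big(\sum_{j\in J_v}\epsilon_j,\ b_v\Big).
\]
Regard $m\in\widetilde M$ as a rational function $\chi^m$ on $\Y$, with $\chi^h=t$. Then
\begin{equation}\label{eq:div}
\operatorname{div}\chi^m=\sum_im(e_i)D_i .
\end{equation}

\emph{The fan.} Let $\Delta$ consist of the cones spanned by $(e_i)_{i\in\sigma}$ for the sets $\sigma$ with $\bigcap_{i\in\sigma}D_i\neq\emptyset$. Its maximal members are the $I\sqcup J$ with $I\ne\emptyset$, $Y_I\neq\emptyset$ and $\#I+\#J=d+1$. No such set contains a whole block $J_\beta$. So if a point $\sum a_ie_i$ of a cone has homogeneous coordinates $(y_j)$ in $N_\R$, then
\[
a_v=\min_{j\in J_v}y_j-\min_{j\in J_0}y_j,\qquad a_j=y_j-\min_{j'\in J_\beta}y_{j'}\quad(j\in J_\beta).
\]
Thus the point determines the $a_i$, and $\Delta$ is a simplicial fan. Its horizontal cones belong to the fan of $\P^n$.

Let $\overline L$ be an algebraic closure of $L$. An $\overline L$-point of $Y$ in the torus extends to an $\overline L^\circ$-point of $\Y$. By \eqref{eq:div}, its tropicalization, placed at height one, is $\sum a_ie_i$, where $a_i$ is the valuation of a local equation of $D_i$. Hence $(X\cap N_\R)\times\{1\}$ lies in the support of $\Delta$.

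\emph{The weights.} Let $P$ be a facet, and choose $j_\beta\in J_\beta\setminus P$. Put $z_v:=s_{j_v}/s_{j_0}$, and $z_j:=s_j/s_{j_\beta}$ for $j\in J_\beta$. These are characters of the torus. Those with $i\in P$ are dual to $(e_i)_{i\in P}$, so $P$ is unimodular in $\widetilde N$.

The complement of $\bigcup_\beta D_{j_\beta}$ in $\Y$ is affine, its ring is generated over $L^\circ$ by the $z_j$, and on it $z_i$ is an equation of $D_i$ for every $i$. Let $R$ be obtained from this ring by inverting the $z_i$ with $i\notin P$. Then $R$ is generated by characters which are non-negative on $P$. We have $t=\eta\prod_{i\in P}z_i^{b_i}$ with $\eta\in R^\times$. The $\kappa$-algebra $R/(z_i)_{i\in P}$ has finite dimension $\delta_P>0$, equal to the intersection number of the $D_i$ for $i\in P$.

Let $\omega=\sum_{i\in P}\omega_ie_i$ be a rational point with all $\omega_i>0$ and $h(\omega)=1$. Take $\zeta_i\in\overline L$ of valuation $\omega_i$. Then $\eta_0:=t/\prod\zeta_i^{b_i}$ is a unit. Put
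\[
R':=(R\otimes_{L^\circ}\overline L^\circ)[y_i^{\pm1}]_{i\in P}\Big/\Big(z_i-\zeta_iy_i,\ \ \eta\prod y_i^{b_i}-\eta_0\Big).
\]
The generic fiber of $\Spec R'$ is the intersection of $\varphi(Y)_{\overline L}$ with the torus.

We check that $R'$ is flat over $\overline L^\circ$. It is the base change, under $Z_i\mapsto\zeta_i$ and $U\mapsto\eta_0$, of
\[
L^\circ[Z_i,U^{\pm1}]\big/\big(U\textstyle\prod Z_i^{b_i}-t\big)\to R[y_i^{\pm1}],\qquad Z_i\mapsto z_i/y_i,\quad U\mapsto\eta\prod y_i^{b_i}.
\]
At closed points where all $Z_i$ vanish, these rings are regular of dimensions $d+2$ and $2d+2$, and the fibers have dimension $d$. So the map is flat there (\cite[Theorem 23.1]{Mat}). Hence $R'$ is flat along its special fiber, and so is flat.

By construction, $R'$ is generated by monomials $a\chi^m$ with $a\in\overline L$ and $\operatorname{val}(a)+m(\omega)\geq0$. It contains every such monomial, as $\chi^m$ is $\prod_{i\in P}\zeta_i^{m(e_i)}$ times a unit of $R'$. Therefore its special fiber is the initial degeneration of $\varphi(Y)$ at $\omega$. Put $g:=\gcd(b_i)_{i\in P}$. After a monomial change of the $y_i$, this fiber is the product of $\mathbb G_m^d$ and a finite scheme of length $g\delta_P$. So $\omega$ lies in the tropicalization, and its multiplicity (\cite[Section 13]{Gub}) is $w_P=g\delta_P$.

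Since $X$ is the closure of $X\cap N_\R$, it follows that $X$ is regular at infinity and that $\Delta$ is a triangulation of $X$. By unimodularity, $\iota_h(\bigwedge_{i\in P} e_i)=\pm g1_P$. Thus \eqref{eq:mu} gives $\mu_P=\delta_P$.

\emph{The rings.} Let $\rho\in\Delta^+$. In a facet containing $\rho$, any ray outside $\rho$ can be replaced by any horizontal ray not in the facet. Such replacements connect all facets containing $\rho$. Hence $\PP^0(\rho)=\Q$ for all $\rho$, and $\PP(I)/(\widetilde M)=\CH(I)$. By \eqref{eq:div}, $x_i\mapsto c_1(\cO(D_i))|_{Y_I}$ defines a homomorphism $\CH(I)\to A(Y_I)$. It preserves degrees because $\mu_P=\delta_P$, and it is surjective because $Y_I$ is good. The pairing on $A(Y_I)$ is non-degenerate, so we get $A(I)\cong A(Y_I)$. These isomorphisms commute with restrictions, and hence with their adjoints, the Gysin maps.
\end{proof}

\section{The trivial valuation}\label{sec:trivial}

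Let $Y\subset T_\Lambda$ be a smooth irreducible tropical compactification over any field, with $T_\Lambda$ smooth, and let $X$ be its tropicalization for the trivial valuation. Let $D_i$ be the restrictions to $Y$ of the toric divisors, and put $Y_\rho:=\bigcap_{i\in\rho}D_i$.

The product of $\Lambda$ and the ray $v$ through $(0,1)$ is a triangulation of $X$. We take primitive generators, and omit $v$ from the notation for cones. Then $\mu_P=w_P=\deg[Y_P]$ (\cite[Lemma 2.3]{KP}).

\begin{lem}\label{lem:conn}
For $g\in\PP^0(\rho)$, there is a unique locally constant function on $Y_\rho$ which takes the value $g_P$ on $Y_P$ for each facet $P\supset\rho$.
\end{lem}
\begin{proof}
The scheme $Y_\rho$ is a local complete intersection of pure dimension $c=d-\#\rho$. Let $W$ be an irreducible component. The tropicalization of $W\cap O(\rho)$ is balanced of pure dimension $c$, so it is a non-empty union of maximal cones of the star fan of $\rho$. Its cones correspond to the orbits met by $W$ (\cite[Lemma 2.2]{Tev}). It is connected in codimension one, by \cite[Theorem 3.5.1]{MS} applied to a geometric component; these components are conjugate, so they have the same tropicalization. Hence $g_P$ takes a single value $g_W$ on the facets $P$ with $W\cap O(P)\neq\emptyset$.

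Suppose that $\dim(W\cap W')=c-1$. A proper variety of positive dimension does not lie in a single orbit. Intersecting successively with toric divisors, we see that $W\cap W'$ meets $O(\tau)$ for a wall or facet $\tau$. So $g_W=g_{W'}$. Finally, a connected Cohen--Macaulay scheme is connected in codimension one (\cite{Har}).
\end{proof}

We denote this function by $g$ as well. If $\supp a=\rho$, the intersection product $D^a\cap[Y]$ is defined in $\CH_*(Y_\rho)$. Multiply it by $g$ and push it forward to get $\psi(gx^a)\in A(Y)$. Let $B\subset A(Y)$ be the span of these classes. It contains the image of $\CH^*(T_\Lambda)\otimes\Q$.

\begin{thm}\label{thm:trivial}
We have $IH^{p,q}_{\Trop}(X;\Q)=0$ for $p\neq q$, and
\[
\bigoplus_pIH^{p,p}_{\Trop}(X;\Q)\cong B/(B\cap B^\perp)
\]
compatibly with gradings and pairings. In particular, assumption {\rm(a)} implies \eqref{eq:main}.
\end{thm}
\begin{proof}
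There is only one vertical ray. By Theorem \ref{thm:comparison}, the intersection cohomology is the numerical quotient of $\PP(\emptyset)$, placed on the diagonal. Extend $\psi$ to $\PP(\emptyset)$ by $x_v\mapsto0$. It is a ring homomorphism, because the refined product of classes on $Y_\rho$ and $Y_{\rho'}$ lies on $Y_{\rho\cup\rho'}$ and respects decompositions into connected components (\cite[Section 8.1]{Ful}).

The linear form $f\mapsto\deg(f(D)\cap g[Y_\rho])$ on $\CH(\rho)$ sends $x_{P\setminus\rho}$ to $g_P\mu_P$, so it is $\int_{\rho,g\mu}$. Hence $\psi$ preserves degrees, and identifies the numerical quotient with $B/(B\cap B^\perp)$. Under (a) we have $B=A(Y)$.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $Y$ be a smooth irreducible projective variety with $\dim A^1(Y)=1$. Let $Y\hookrightarrow T_\Sigma$ be a closed immersion into a smooth toric variety, whose tropicalization $X$ for the trivial valuation is regular at infinity. Then $\dim IH^{p,p}_{\Trop}(X;\Q)=1$ for $0\leq p\leq d$. In particular, \eqref{eq:main} fails for $Y=\Gr(2,4)$, for which $\dim A^2(Y)=2$ over every field.
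\end{cor}
\begin{proof}
The set $X\cap N_\R$ is a closed cone, so it is the union of the recession cones of its polyhedra. By the first assertion of Lemma \ref{lem:triang}, whose proof does not use rationality of the constants, it is the support of a subfan $\Lambda\subset\Sigma$. Hence $Y\subset T_\Lambda$ is a tropical compactification. Each $D_i$ is numerically a positive multiple of an ample class $H$, so any $d$ of them meet. Thus the cones of $\Lambda$ are all the sets of at most $d$ rays, and $\PP^0(\rho)=\Q$ for all $\rho$. It follows that $B=\Q[H]/(H^{d+1})$.
\end{proof}

\section{Appendix. Invariance under blow-ups}\label{sec:app}

Let $\pi\colon\Y'\to\Y$ be an admissible blow-up, with center $Z$ of codimension $c$ and exceptional divisor $E$. Let $I_0\neq\emptyset$ be the set of $v$ with $Z\subset Y_v$. Then $\#I_0\le c$ and $b_E=\sum_{v\in I_0}b_v$. Put $Z_I:=Z\cap Y_I$ and $E_I:=E\cap\widetilde Y_I$, allowing $I=\emptyset$ in these two symbols. The map $E_I\to Z_I$ is a projective bundle with fibers of dimension $c-1-\#(I\cap I_0)$. Let $\sC$ and $\sC'$ be the graded spaces attached to $\Y$ and $\Y'$, and define $\pi^*\colon\sC_a\to\sC'_a$ by
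\begin{equation}\label{eq:pullback}
\pi^*(\alpha\theta_I):=\alpha|_{\widetilde Y_I}\,\theta_I+\sum_{w\in I\cap I_0}\alpha|_{E_{I\setminus w}}\,\theta_E\,\partial_w\theta_I .
\end{equation}
This is the substitution $\theta_w\mapsto\theta_w+\theta_E$ for $w\in I_0$.

\begin{prop}\label{prop:invariance}
The map $\pi^*$ induces a quasi-isomorphism $\ST(\Y)\to\ST(\Y')$.
\end{prop}

Step 3 below is the argument used for complexes of Chow groups of normal crossing divisors by Gillet--Soul\'e (\cite[4.6]{GS}); see also \cite{BGS}.

\begin{proof}
\emph{Step 1: $\pi^*$ commutes with $\vartheta$ and $\gamma$.} The first holds because the substitution sends $\sum b_v\theta_v$ to $\sum b_v\theta_v+b_E\theta_E$. For the second we use that pull-back commutes with push-forward from a Cartier divisor, the pulled-back divisor being the sum of its components. This is dual to the projection formula \cite[Proposition 2.3]{Ful}.

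Compare $\pi^*\gamma(\alpha\theta_I)$ and $\gamma\pi^*(\alpha\theta_I)$. Their components on $\widetilde Y_{I\setminus v}$ agree, since $\pi^*Y_v$ is $\widetilde Y_v+E$ for $v\in I_0$ and $\widetilde Y_v$ otherwise. The difference of the other components is
\[
\sum_{v\in I}\ \sum_{w\in I\cap I_0\setminus v}\Big((x_v\alpha)|_{E_{I\setminus\{v,w\}}}-x_v(\alpha|_{E_{I\setminus w}})\Big)\theta_E\,\partial_w\partial_v\theta_I .
\]
The bracket is zero if $v\notin I_0$. If $v\in I_0$, it is $c_1(\cO(E))\cdot\alpha|_{E_{I\setminus\{v,w\}}}$ by the self-intersection formula. This is symmetric in $v$ and $w$, so the sum vanishes.

\emph{Step 2: $\pi^*$ is an isometry.} Put $b_I:=\prod_{v\in I}b_v$. Give $\sC_a$ the non-degenerate pairing $\langle\alpha\theta_I,\beta\theta_I\rangle:=b_I^{-1}\deg(\alpha\beta)$, distinct summands being orthogonal, and do the same for $\sC'_a$. Then $\gamma$ and $\vartheta$ are adjoint.

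A class pulled back from $Z_I$ has degree zero on $E_{I\setminus w}$, unless $c=\#I_0$ and $I\supset I_0$. In this case $I\setminus w$ determines $I$, and $E_{I\setminus w}\cong Z_I$ is the union of the components of $Y_I$ which are missing in $\widetilde Y_I$. Moreover $\sum_{w\in I_0}(b_Eb_{I\setminus w})^{-1}=b_I^{-1}$. In the other cases $\widetilde Y_I\to Y_I$ is birational. Hence $\pi^*$ preserves the pairings.

So $\sC'=\pi^*\sC\oplus\sQ$, where the orthogonal complement $\sQ$ is stable under $\gamma$ and $\vartheta$. It remains to show that $\ST(\sQ):=\bigoplus_{0\leq k<a}\sQ_au^k$ is acyclic.

\emph{Step 3: the homology of $(\sQ,\gamma)$.} In this step $\gamma$ is zero on $\sC_1$ and $\sC_1'$. Put $T:=\Ker(\pi_*\colon A(E)\to A(Z))$. Then $T\theta_E\subset\sQ_1$. Let $\widetilde\sC$, $\sC_E$ and $\sC_Z$ be the complexes of alternating push-forwards formed from the $A(\widetilde Y_I)$ with $I\neq\emptyset$, the $A(E_I)$, and the $A(Z_I)$. Then $(\sC',\gamma)$ is the cone of the push-forward $\sC_E\to\widetilde\sC$. The blow-up formula gives an exact sequence
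\[
0\to\sC_E/T\to\widetilde\sC\oplus\sC_Z\to\sC\to0 .
\]
The complex $\sC_Z$ is acyclic, because $Z_{I\cup w}=Z_I$ for $w\in I_0$. Hence $\sC'/T\theta_E=\pi^*\sC\oplus(\sQ/T\theta_E)$ has the same homology as $\sC$. By counting dimensions, $\sQ/T\theta_E$ is acyclic. Put $\sQ_0:=\sQ_1/\gamma\sQ_2$, and from now on let $\gamma\colon\sQ_1\to\sQ_0$ be the projection. We have shown that $T\cong\sQ_0$ and that $(\sQ_{\geq0},\gamma)$ is acyclic.

\emph{Step 4: the cohomology of $(\sQ,\vartheta)$.} For $x,y\in\sQ_1$, put
\[
\vartheta(\gamma x):=-\gamma\vartheta x,\qquad\langle\gamma x,\gamma y\rangle:=-\langle\vartheta x,\vartheta y\rangle .
\]
These are well defined because $\gamma$ and $\vartheta$ anticommute on $\sQ_2$. On $\sQ_{\geq0}$ the maps $\gamma$ and $\vartheta$ are then anticommuting differentials, adjoint to each other.

The pairing on $\sQ_0$ is non-degenerate. Indeed, put $\xi:=-c_1(\cO(E))|_E$. Since $\sum_vb_v\widetilde Y_v+b_EE$ is principal, for $\beta,\beta'\in T$ we have
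\[
\langle\vartheta(\beta\theta_E),\vartheta(\beta'\theta_E)\rangle=\sum_v\frac{b_v}{b_E}\deg_E(\beta\beta'\cdot\widetilde Y_v)=\deg_E(\beta\beta'\xi).
\]
Now $T=\bigoplus_{i=0}^{c-2}A(Z)\xi^i$, and $\pi_*\xi^{i+i'+1}$ is $0$ for $i+i'<c-2$ and $1$ for $i+i'=c-2$. So this form is block triangular, with non-degenerate blocks on the antidiagonal. By duality and Step 3, $(\sQ_{\geq0},\vartheta)$ is acyclic.

\emph{Step 5.} Put $\overline\sQ_a:=\sQ_a/\gamma\sQ_{a+1}$, which is zero for $a\leq0$. By Step 3, the projections $\sQ_{k+1}u^k\to\overline\sQ_{k+1}$ give a quasi-isomorphism from $\ST(\sQ)$ to $(\overline\sQ,\vartheta)$. There are also exact sequences
\[
0\to\overline\sQ_{a+1}\xrightarrow{\gamma}\sQ_a\to\overline\sQ_a\to0 .
\]
By Step 4 they give $H^a(\overline\sQ,\vartheta)\cong H^{a+2}(\overline\sQ,\vartheta)$ for all $a\in\Z$. Since $\overline\sQ$ is bounded, it is acyclic.
\end{proof}

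\end{document}
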